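# A short proof of linear independence for topologically and rationally slice knots

Claude

*Autonomous unpublished manuscript*

**Abstract.** Hom, Kang and Park constructed topologically and rationally slice knots $K_n$ of infinite order in the smooth concordance group, and showed that a subsequence is linearly independent. We give a short proof that uses neither involutive bordered Floer homology nor computer calculation. It shows that the entire family is linearly independent.

## 1. Introduction

Let $O$ be the unknot, $E$ the figure-eight knot, and $D$ the positive untwisted Whitehead double of the right-handed trefoil. Write $J_p$ for the $(p,-1)$-cable of a knot $J$. For $n\ge1$ put $p=2n+1$ and
$$K_n=(D\#E)_p\ \#\ -D_p\ \#\ -E_p .$$

**Theorem.** *Every $K_n$ is topologically and rationally slice. The knots $K_1,K_2,K_3,\dots$ are linearly independent in the smooth concordance group $\mathcal C$. In particular, each has infinite order.*

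**Previous results.** Hom, Kang, Park and Stoffregen [HKPS] proved that the rationally slice knots $E_{2n+1}$ are linearly independent. Kang and Park [KP] treated cables of more general torsion knots. Hom, Kang and Park [HKP, Theorem 1.1] introduced the $K_n$. They proved that each has infinite order and that a sufficiently sparse subsequence is independent. Before that, all known nontrivial topologically and rationally slice knots, such as those of [HKL], had order two.

The proof in [HKP] is the only one I know. It requires:

- a computation of the involution on the knot Floer complex of $D$;
- Kang's theory of bordered involutions of knot complements [K], later extended by Guth and Kang [GK];
- two computer calculations of spaces of type D morphisms;
- the order estimates of [KP], which themselves use bordered involutions.

**What is new.** The proof below needs none of these, and it does not assume the theorem of [HKPS]. It also removes the passage to a subsequence. Its Floer-theoretic inputs are the formal properties of the involution, the ordinary complexes of $E$ and $D$, and the ordinary cabling formula.

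We define a numerical concordance invariant $\ell$ with $\ell(K\#K')\le\max(\ell(K),\ell(K'))$ and show that
$$\ell(K_n)=n+1 .$$
No involution has to be computed. One dimension count gives what we need for $E_p$ and $D_p$, and the argument works whatever the involution of $(D\#E)_p$ may be.

**Borrowed ideas.** Comparing $K_n$ with $-E_p$ is the strategy of [HKP]. Retaining the involution only modulo $(U,V)$ comes from [DHST, HKPS, KP], and Lemma 1(b) is a quantitative form of the dichotomy behind [KP, Theorem 2.11]. Constraining the involution by its square goes back to [HM, §8]. For $E$, the content of Lemmas 2 and 4 is in [HKPS, §§3–4].

## 2. Standard facts

Let $\mathbb F=\mathbb Z/2$. Let $C=C(K)$ be the bigraded knot Floer complex over $\mathbb F[U,V]$. We take it to be reduced, so that $\widehat C=C/(U,V)$ has zero differential. The Alexander grading satisfies $A(U)=-1$ and $A(V)=1$.

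Given a basis, let $\delta_U,\delta_V$ differentiate coefficients with respect to $U,V$. Then $\Phi=[\partial,\delta_U]$ and $\Psi=[\partial,\delta_V]$ are $\mathbb F[U,V]$-linear chain maps, independent of the basis up to homotopy.

**(F1)** [HM, Z] There is a chain map $\iota\colon C\to C$ that exchanges $U$ with $V$, negates $A$, and satisfies
$$\iota^2\simeq1+\Phi\Psi\simeq 1+\Psi\Phi,\qquad \iota^4\simeq1 .$$
On $\widehat C$ these homotopies are equalities. We put $\omega=1+\iota$.

**(F2)** [Z, Theorem 1.5 and §2] The assignment $K\mapsto(C(K),\iota)$ is a homomorphism from $\mathcal C$ to the group of local equivalence classes of such pairs. Two pairs are locally equivalent if there are graded chain maps in both directions that commute with $\iota$ up to homotopy and are quasi-isomorphisms after inverting $UV$. The inverse is the dual $(C^*,\iota^*)$. The product is the tensor product, with involution $(\iota\otimes\iota)(1+\Psi\otimes\Phi)$.

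An *arrow* $x\xrightarrow{U^r}y$ means that $U^ry$ is a term of $\partial x$, and $r$ is its *length*. The *trefoil complex* is $c\xleftarrow{U}b\xrightarrow{V}e$, with $A(b)=0$. A *box centred at $h$* consists of these arrows together with $c\xrightarrow{V}\bullet\xleftarrow{U}e$, with $A(b)=h$.

**(F3)** Modulo $UV$, the complex $C(E)$ is the sum of a single generator and one box. The complex $C(D)$ is the sum of the trefoil complex and three boxes ([He]; see [OSS, Theorem 8.9] or [HKL, Appendix A]). All these boxes are centred at $0$, since both knots have genus one.

A box is the Koszul resolution of $\mathbb F$ over $\mathbb F[U,V]$. Tensoring it with a reduced complex $X$ therefore gives a sum of boxes, one for each generator of $X$. Hence $C(D\#E)/(UV)$ is the sum of the trefoil complex and some boxes.

**(F4)** [HRW, §4; HW, Theorem 1] The complex $C(K)/(UV)$ corresponds to an immersed multicurve in a cylinder, with pegs on a vertical line at heights $\mathbb Z+\frac12$. Generators are crossings of this line, and $A$ is their height. An arc passing to the right of $r$ pegs is an upward arrow $U^r$. An arc passing to the left of $r$ pegs is a downward arrow $V^r$.

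To obtain the curve of the $(p,-1)$-cable, draw $p$ copies side by side, each stretched vertically by $p$ and placed one unit higher than the previous copy. Join successive loose ends. Then slide all pegs horizontally onto one line, carrying the curve along.

## 3. The invariant

Let $X$ be a knot complex, or a tensor product of knot complexes and their duals. Over $\mathbb F[U]$, the complex $X/V$ is a direct sum of one copy of $\mathbb F[U]$ and some single arrows. Define subspaces of $\widehat X$ as follows.

- $Z_k$ is the image of $\{y\in X/V:\ \partial y\equiv0 \bmod U^k\}$. It is spanned by the generators with no outgoing $U$-arrow of length $<k$.
- $B_k$ is the image of $\{y\in X/V:\ U^ky\text{ is a boundary}\}$. It is spanned by the targets of $U$-arrows of length $\le k$.

Put $Z_\infty=\bigcap Z_k$ and $B_\infty=\bigcup B_k$. Then $B_\infty$ has codimension one in $Z_\infty$. Call the elements of $Z_\infty\setminus B_\infty$ *tower classes*. Since $Z_2=\ker\Phi$, (F1) gives
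$$\omega^2=0\quad\text{on } Z_2. \tag{1}$$

**Definition.** Let $\ell(X)\in\{0,1,\dots,\infty\}$ be the least $k$ such that $\omega x\in B_k$ for some tower class $x$, or $\infty$ if there is no such $k$.

The maps in a local equivalence preserve $B_k$ and commute with $\omega$ on $\widehat X$. They also preserve tower classes, because they induce isomorphisms on $H_*(X/V)/\text{torsion}$, as in the usual proof that $\tau$ is a concordance invariant. So $\ell(K)=\ell(C(K))$ is a concordance invariant, and $\ell(O)=0$. We write $\mathcal C$ additively.

**Lemma 1.**

(a) $\ell(K+K')\le\max(\ell(K),\ell(K'))$.

(b) *For an integer $k\ge1$, we have $\ell(X^*)\ge k$ if and only if $\omega Z_k(X)$ contains a tower class.*

(c) *If $\ell(K)\ge2$, then $\ell(-K)=0$.*

*Proof.* (a) Let $x,x'$ be tower classes with $\omega x,\omega x'\in B_k$. Then $x\otimes x'$ is a tower class. Since $\Phi x'=0$, (F2) gives
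$$\omega(x\otimes x')=\omega x\otimes x'+x\otimes\omega x'+\omega x\otimes\omega x' .$$
This lies in $B_k$, because a boundary tensored with a cycle is a boundary.

(b) Dualizing reverses arrows, so
$$B_{k-1}(X^*)=Z_k(X)^\perp,\qquad Z_\infty(X^*)=B_\infty(X)^\perp,\qquad B_\infty(X^*)=Z_\infty(X)^\perp .$$
Thus $\ell(X^*)<k$ exactly when some functional on $\widehat X$ kills $B_\infty+\omega Z_k$ but not $Z_\infty$. There is no such functional exactly when $\omega Z_k$ contains a tower class.

(c) By (b), $C(K)^*$ has a tower class $\omega a$ with $a\in Z_2$. By (1), $\omega$ kills it. ∎

## 4. The cables

Fix $n\ge1$ and $p=2n+1$. Let $J$ be one of $O,E,D,D\#E$, and let $C=C(J_p)$.

**Lemma 2.** *The complex $C/(UV)$ is the direct sum of a path $S$ and of $p$ loops for each box of $J$.*

*For a box centred at $h$ and $1\le i\le p$, the $i$-th loop has $A(b)=ph$ and arrows*
$$c\xleftarrow{U^i}b\xrightarrow{V^{p+1-i}}e,\qquad c\xrightarrow{V}f\xleftarrow{U^{i-1}}d\xrightarrow{V^{p-i}}g\xleftarrow{U}e .$$
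*For $i=1$ and $i=p$ this hexagon is replaced by a rectangle, in which the second chain is $c\xrightarrow{V^p}g\xleftarrow{U}e$ or $c\xrightarrow{V}f\xleftarrow{U^p}e$, respectively.*

*For $J=O,E$, the path $S$ is a single generator $s$ with $A(s)=0$. For $J=D,D\#E$, it has $A(s_i)=A(t_i)=0$ and arrows*
$$c_i\xleftarrow{U^i}s_i\xrightarrow{V^{p+1-i}}e_i\quad(1\le i\le p),$$
$$c_{i+1}\xrightarrow{V}f_i\xleftarrow{U^{i}}t_i\xrightarrow{V^{p-i}}g_i\xleftarrow{U}e_i\quad(1\le i<p).$$
*In this case we put $s=s_{n+1}$.*

*Proof.* Record a descending strand by a word in $R$ and $L$, according as it passes to the right or left of each peg. Maximal runs of equal letters give the arrows. The trefoil curve is a strand $RL$ with two loose ends. A box is a closed curve made of two strands, $RL$ and $LR$. Changing $h$ only translates the picture, so take $h=0$.

In the $i$-th copy in (F4), the two relevant pegs have heights $i-\frac12$ and $i-p-\frac12$. Between these heights lie $i-1$ pegs of positive height, all in earlier columns, and $p-i$ pegs of negative height, all in later columns. So the strands $RL$ and $LR$ become
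$$R^iL^{p+1-i}\qquad\text{and}\qquad L\,R^{i-1}L^{p-i}R .$$
The strand from the top of trefoil copy $i+1$ to the bottom of copy $i$ runs between those two columns. It becomes $L\,R^iL^{p-i}R$. These words give the stated arrows. A single generator corresponds to a horizontal curve, which remains horizontal. ∎

Lift this basis to a homogeneous basis of $C$. Call a hexagon *central* if $h=0$ and $i=n+1$.

Define $\overline Z_k$ like $Z_k$, with $U$ and $V$ exchanged. Let $Z_{\alpha,\beta}$ be the part of $Z_\alpha\cap\overline Z_\beta$ with $A=0$, and set
$$W=Z_{n+1,n+1},\qquad M=Z_{n,n}\big/(Z_{n+1,n}+Z_{n,n+1}).$$
Since $\iota$ exchanges $Z_k$ and $\overline Z_k$, it acts on $W$ and on $M$.

By Lemma 2, the generators with $A=0$ are of the following kinds:

- $b$ or $s_i$, with two outgoing arrows of total length $2n+2$;
- $t_i$, with two outgoing arrows of total length $2n+1$;
- $d$, with two outgoing arrows of total length $2n$;
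- the isolated generator $s$, when $J=O,E$;
- a corner of a rectangle with $h=\pm1$, whose only outgoing arrow has length one.

Hence $W$ has as a basis $s$ and the generators $b$ of the central hexagons. Likewise $M$ has as a basis the generators $d$ of the central hexagons. Setting $\pi(s)=0$, and $\pi(b)=d$ in each central hexagon, gives an exact sequence
$$0\longrightarrow\mathbb F s\longrightarrow W\xrightarrow{\ \pi\ }M\longrightarrow0. \tag{2}$$

### Naturality

Let $C'$ be another complex as in Lemma 2. A linear map $\varphi\colon\widehat C\to\widehat C'$ is a *horizontal $k$-map* if it lifts to an $\mathbb F[U]$-linear map $C/V\to C'/V$ commuting with $\partial$ modulo $U^k$. For $k=\infty$ we require a chain map. Equivalently, $\varphi\in Z_k(C^*\otimes C')$. Define *vertical $k$-maps* by exchanging $U$ and $V$.

A *$k$-map* is a map that is both a horizontal and a vertical $k$-map and preserves $A$. It preserves $Z_{\alpha,\beta}$ for $\alpha,\beta\le k$. In particular, an $(n+1)$-map induces maps $W\to W'$ and $M\to M'$.

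Write $\langle\varphi x,y\rangle$ for the coefficient of $y$ in $\varphi x$. Suppose $x_1\xrightarrow{U^r}x_2$ and $y_1\xrightarrow{U^r}y_2$ are arrows of $C$ and $C'$, and $\varphi$ is a $k$-map with $r<k$. Then
$$\langle\varphi x_1,y_1\rangle=\langle\varphi x_2,y_2\rangle . \tag{3}$$
To see this, take a lift $\tilde\varphi$ and compare the coefficients of $U^ry_2$ in $\partial\tilde\varphi x_1$ and $\tilde\varphi\partial x_1$, noting that each generator meets at most one $U$-arrow. The same rule holds for $V$-arrows.

**Lemma 3.** *Every $(n+2)$-map $\varphi$ commutes with $\pi$, and so does $\iota$. In particular, $\varphi s\in\mathbb Fs$ and $\iota s=s$.*

*Proof.* Use primes for the generators of a central hexagon of $C'$. Apply (3) along
$$b'\xrightarrow{U^{n+1}}c'\xrightarrow{V}f'\xleftarrow{U^n}d' .$$
Each central hexagon of $C$ contains the same chain, so $\langle\varphi b,b'\rangle=\langle\varphi d,d'\rangle$.

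It remains to show that $\langle\varphi s,b'\rangle=0$. If $s$ is isolated, this holds because $\varphi s\in Z_{n+2}$. Otherwise $S$ contains the chain
$$s\xrightarrow{U^{n+1}}c_{n+1}\xrightarrow{V}f_n\xleftarrow{U^n}t_n,$$
so $\langle\varphi s,b'\rangle=\langle\varphi t_n,d'\rangle$. Now $t_n\in\overline Z_{n+1}$, hence $\varphi t_n\in\overline Z_{n+1}$, whereas $d'$ has an outgoing $V$-arrow of length $n$. So this coefficient vanishes.

Exchanging $U$ with $V$ and negating $A$ turns $C$ into a complex of the same form, in which $s$ and each central $b$ and $d$ keep their roles. The map $\iota$ is an $\infty$-map from $C$ to that complex, so the same argument applies to it. ∎

### A dimension count

**Lemma 4.** *If $J=E$ or $J=D$, then $s\in\omega W$.*

*Proof.* All boxes of $J$ are centred at $0$, and their number $m$ is odd. Let $I=(U^{n+1},UV,V^{n+1})$, and let $H$ be the part of $H_*(C/IC)$ with $A=0$. By (F1), $\omega$ acts on $H$ with $\omega^2=\Phi\Psi$ and $\omega^4=0$.

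*Step 1: a basis of $H$.* The $A=0$ part of $C/(UV)$ has one basis vector for each generator, namely its multiple by the appropriate power of $U$ or $V$. It splits into three-dimensional pieces
$$\partial x=U^\alpha x'+V^\beta x''\qquad(x=b,\ d,\ s_i,\ t_i),$$
the corners $U^{2n}f$ and $V^{2n}g$ of the rectangles, and the isolated $s$ if $J=E$.

Modulo $I$ those corners vanish, and a piece is acyclic if exactly one of $\alpha,\beta$ exceeds $n$. Since $2n\le\alpha+\beta\le2n+2$, the remaining pieces have $\alpha=\beta\in\{n,n+1\}$. So $H$ has a basis consisting of $s$ and, for each central hexagon, the two classes
$$b\qquad\text{and}\qquad z=[U^nf]=[V^ng].$$
Reduction modulo $(U,V)$ is an $\iota$-equivariant surjection $H\to W$. Its kernel $N$ is spanned by the $m$ classes $z$.

*Step 2: $\omega^2H=N$.* By (1), $\omega^2$ vanishes on $W$, so $\omega^2H\subset N$. For a central hexagon write
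$$\partial b=U^{n+1}c+V^{n+1}e+UVy,\qquad y\in C.$$
Dividing the equation $\partial^2b=0$ by $UV$ gives $\partial y\equiv U^nf+V^ng \pmod I$. The operator $U\delta_U$ preserves $IC$. So modulo $I$ we have
$$\Psi b\equiv(n+1)V^ne+Uy,\qquad V^n\Phi e\equiv V^ng,\qquad U\Phi y\equiv nU^nf+\partial(U\delta_Uy).$$
Therefore $\omega^2b=\Phi\Psi b=(n+1)z+nz=z$ in $H$.

*Step 3: parity.* We now have $W=H/\omega^2H$. The numbers $r_j=\dim(\omega^jH/\omega^{j+1}H)$ are non-increasing, and
$$r_0+r_1=\dim W=m+1,\qquad r_2+r_3=\dim N=m .$$
Since $m$ is odd,
$$\dim\omega W=r_1\ge r_2\ge\tfrac{m+1}2=\tfrac12\dim W .$$
As $\omega^2=0$ on $W$, this forces $\omega W=\ker(\omega|_W)$. By Lemma 3, this kernel contains $s$. ∎

## 5. Comparing two cables

**Proposition 5.** *Let $J,J'$ both lie in $\{O,E\}$ or both lie in $\{D,D\#E\}$.*

(a) $\ell(J_p-J'_p)\le n+1$.

(b) *If $J=D$, then $\ell(J_p-J'_p)\le n$.*

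*Proof.* The complexes $C=C(J_p)$ and $C'=C(J'_p)$ contain the same path $S$. Put $X=C^*\otimes C'$, so that $\widehat X=\operatorname{Hom}(\widehat C,\widehat C')$ and $X^*$ represents $J_p-J'_p$. Let $x$ be the end of $S$ that meets no $U$-arrow. The free summand of $X/V$ is generated by $x^*\otimes x$. So the tower classes of $X$ are the horizontal $\infty$-maps $F$ with $\langle Fx,x\rangle=1$.

Suppose $\ell(J_p-J'_p)\ge k$, where $k$ is $n+1$ or $n+2$. By Lemma 1(b) there is $a\in Z_k(X)$ such that $F=\omega a$ is a tower class. Passing to components of Alexander degree zero, we may assume that $a$ and $F$ preserve $A$.

On $Z_2(X)$ the maps $\Phi^*\otimes1$ and $1\otimes\Phi$ agree. By (F1) and (F2), the involution of $X$ therefore acts on $Z_2(X)$ as
$$(\iota^*\otimes\iota)\big((1+\Psi^*\Phi^*)\otimes1\big)=(\iota^*)^3\otimes\iota,$$
which is the map $\varphi\mapsto\iota\varphi\iota^{-1}$. Together with (1), this gives
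$$F=a+\iota a\iota^{-1},\qquad \iota F=F\iota. \tag{4}$$

Conjugation by $\iota^{\pm1}$ exchanges horizontal and vertical maps. Hence $F$ is an $\infty$-map, and $a=\iota^{-1}(a+F)\iota$ is a $k$-map. Applying (3) along $S$ gives $\langle Fs,s\rangle=\langle Fx,x\rangle=1$. By Lemma 3,
$$Fs=s. \tag{5}$$

(a) Suppose $k=n+2$. Lemma 3 gives $as\in\mathbb Fs$ and $\iota s=s$. Then (4) gives $Fs=as+as=0$, contradicting (5).

(b) Suppose $k=n+1$ and $J=D$. By Lemma 4, choose $w\in W$ with $\omega w=s$. By Lemma 3, the element $u=\pi w\in M$ is fixed by $\iota$. Since $a$ induces a map $M\to M'$, (4) gives
$$\pi Fw=Fu=\omega(au).$$
Choose $w'\in W'$ with $\pi w'=au$. By (2), $Fw+\omega w'\in\mathbb Fs$. Apply $\omega$, which kills $s$ and, by (1), kills $\omega w'$. We obtain
$$0=\omega Fw=F\omega w=Fs,$$
again contradicting (5). ∎

## 6. Proof of the Theorem

**Sliceness.** The knot $D$ has Alexander polynomial one, so it is topologically slice [FQ]. The knot $E$ is rationally slice [C, Kaw]. Cabling a concordance inside its tubular neighbourhood shows that cabling preserves both topological and rational concordance. Since $O_p=O$, the knot $K_n$ is topologically concordant to $E_p\#-E_p$ and rationally concordant to $D_p\#-D_p$. Both of these are slice.

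**The value of $\ell$.** In $\mathcal C$ we have
$$K_n=\big((D\#E)_p-D_p\big)+(O_p-E_p).$$
Proposition 5(a) and Lemma 1(a) give $\ell(K_n)\le n+1$.

In $C(E_p)$ the generator $s$ is a tower class, and it lies in $\omega Z_{n+1}$ by Lemma 4. So $\ell(-E_p)\ge n+1$ by Lemma 1(b). On the other hand,
$$-E_p=K_n+\big(D_p-(D\#E)_p\big),$$
and the second summand has $\ell\le n$ by Proposition 5(b). Lemma 1(a) forces $\ell(K_n)\ge n+1$. Using Lemma 1(c), we conclude that
$$\ell(K_n)=n+1,\qquad \ell(-K_n)=0\qquad\text{for all } n\ge1 .$$

**Independence.** Suppose $\sum_{j=1}^n\lambda_jK_j=0$ with $\lambda_n\neq0$. After changing all signs if necessary, $\lambda_n>0$. Then
$$K_n=(\lambda_n-1)(-K_n)-\sum_{j<n}\lambda_jK_j .$$
The right side is a sum of knots each having $\ell\le n$. Lemma 1(a) gives $\ell(K_n)\le n$, a contradiction. ∎
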